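\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\inlaw}{\xrightarrow{\,d\,}}

\title{Cutting resilient networks -- a short proof\\ for complete binary trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cai and Holmgren \cite{CH} proved that the rescaled $k$-cut number of the complete binary tree
with $n$ nodes has an infinitely divisible limit whenever the fractional part of
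$\lg n-\lg\lg n$ converges. The case $k=1$ is due to Janson \cite{Janson}. We give a short,
self-contained proof for all $k$, covering $r$-records, node cuts and edge cuts. It needs neither
covariance estimates nor truncated moments. It yields all the constants of the theorem, and
corrects one of them.
\end{abstract}

\section{Introduction}

\subsection{The model and the background}

Fix an integer $k\ge1$. Cai, Devroye, Holmgren and Skerman \cite{CDHS} proposed the following way
to destroy a rooted tree.
\begin{enumerate}
\item Cut a uniformly random node among those still connected to the root.
\item Delete that node if this was its $k$-th cut.
\item Repeat until the root is deleted.
\end{enumerate}
The number of cuts made is the \emph{$k$-cut number}. It models the effort needed to take down a
network whose members survive $k-1$ attacks. In the edge version, edges are cut and deleted in the
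same way until the root is isolated.

For $k=1$ the model goes back to Meir and Moon \cite{MM}. Janson \cite{Janson} found its limit laws
in complete binary trees, and Holmgren \cite{Holmgren} treated split trees. For general $k$,
Berzunza, Cai and Holmgren \cite{BCH} obtained the first-order term in many trees of logarithmic
height. The fluctuations were determined by Cai and Holmgren \cite{CH} for complete binary trees,
and recently by Holmgren and Lundblad \cite{HL} for split trees. Both proofs expand a conditional
mean, estimate covariances, and verify the conditions of a general limit theorem for triangular
arrays. Our aim is to reach the theorems of \cite{CH} with much less work.

\subsection{An equivalent model}

The complete binary tree of size $n$ has nodes $1,\dots,n$ and root $1$, and the parent of $v\ge 2$
is $\lfloor v/2\rfloor$. Write $u\prec v$ if $u$ is a strict ancestor of $v$. Denote the $k$-cut
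number of this tree by $\X_n$, and its edge version by $\X_n^e$.

Following \cite{CDHS}, attach independent Poisson processes of rate one, called clocks, to the
nodes. Let $T_{1,v}<T_{2,v}<\cdots$ be the times at which the clock of $v$ rings. For
$1\le r\le k$, call $v$ an \emph{$r$-record} if
\[
T_{r,v}<\min_{u\prec v}T_{k,u},
\]
and let $\X_n^r$ count the $r$-records. Among the nodes still connected to the root, the next one
to ring is uniformly distributed. So we may let the clocks choose the cuts, and then $v$ receives
an $r$-th cut exactly when it is an $r$-record. Hence we may take $\X_n=\sum_{r=1}^k\X_n^r$.

For the edge version, give each edge the clock of its endpoint farther from the root. Then
$\X_n^e=\sum_{r=1}^k\X_n^{e,r}$, where $\X_n^{e,r}$ is defined like $\X_n^r$ but with both $u$ and
$v$ required to differ from the root.

\subsection{The main results}

Write $\lg=\log_2$ and $\{x\}=x-\lfloor x\rfloor$. Put
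$\Gamma(a,y)=\int_y^\infty u^{a-1}\ee^{-u}\dd u$ and $Q(a,y)=\Gamma(a,y)/\Gamma(a)$, and let
$Q^{-1}(a,\cdot)$ be the inverse function of $Q(a,\cdot)$. Throughout, $1\le r\le k$ and $a=r/k$.
Define numbers $c_{j,b}$ by the power series
\begin{equation}\label{eq:c}
\ee^{-x}\bigl(\ee^{x^k/k!}Q(k,x)\bigr)^d=\sum_{j,b\ge0}c_{j,b}\,d^jx^b,
\end{equation}
and set
\begin{equation}\label{eq:C}
\begin{gathered}
C_2(r)=\frac{(k!)^{a}\,\Gamma(1+a)}{k\,\Gamma(r)},\qquad C_3(r)=\frac1{\Gamma(1+a)},\\
C_1(r,i)=C_3(r)\sum_{j=0}^i c_{j,jk+i}\,(k!)^{j+i/k}\,\Gamma\Bigl(j+\frac{r+i}k\Bigr)
\qquad(0\le i\le k).
\end{gathered}
\end{equation}
In particular $C_1(r,0)=k/r$. The centring sequence is
\[
\mu_{r,n}=\frac kr\lg n+\sum_{i=1}^kC_1(r,i)(\lg n)^{1-i/k}+\lg\lg n .
\]

\begin{theorem}\label{thm:rec}
Let $n\to\infty$ in such a way that $\{\lg n-\lg\lg n\}\to\gamma\in[0,1]$. Then
\begin{equation}\label{eq:main}
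\frac{(\lg n)^{r/k+1}}{C_2(r)\,n}\,\X_n^r-\mu_{r,n}\inlaw1-C_3(r)W_{r,k,\gamma},
\end{equation}
and likewise for $\X_n^{e,r}$. The law of $W_{r,k,\gamma}$ is infinitely divisible, with
\begin{equation}\label{eq:W}
\E\,\ee^{\ii tW_{r,k,\gamma}}=\exp\Bigl(\ii tf_{r,k,\gamma}
+\int_0^\infty\bigl(\ee^{\ii tx}-1-\ii tx\mathbf 1[x<1]\bigr)\dd\nu_{r,k,\gamma}(x)\Bigr).
\end{equation}
Writing $u_s(x)=2^{\{\gamma+\lg(x/\Gamma(a))\}-s}$, the L\'evy measure has density
\begin{equation}\label{eq:nu}
\frac{\mathrm d\nu_{r,k,\gamma}}{\mathrm dx}=\frac{\Gamma(a)^2}{x^2}\sum_{s\ge1}
u_s(x)^2\exp\bigl(Q^{-1}(a,u_s(x))\bigr)\,Q^{-1}(a,u_s(x))^{1-a}.
\end{equation}
Writing $\theta=\{\gamma-\lg\Gamma(a)\}$ and $y_j=Q^{-1}(a,2^{\theta-j})$, the drift is
\begin{equation}\label{eq:f}
f_{r,k,\gamma}=\sum_{j\ge1}\bigl(y_j^a\ee^{-y_j}-\Gamma(a)2^{\theta-j}y_j\bigr)
+\Gamma(1+a)\bigl(2^\theta-\theta-\lg\Gamma(a)-1\bigr).
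\end{equation}
\end{theorem}

\begin{theorem}\label{thm:cut}
Along the same sequences of $n$,
\begin{equation}\label{eq:cut}
\frac{(\lg n)^{1/k+1}}{C_2(1)\,n}
\Bigl(\X_n-\sum_{r=1}^k\frac{C_2(r)\,n}{(\lg n)^{r/k+1}}\,\mu_{r,n}\Bigr)
\inlaw1-C_3(1)W_{1,k,\gamma},
\end{equation}
and likewise for $\X_n^e$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{CH} (we refer to the arXiv version), with one necessary
correction. The value of $C_2(r)$ printed there is ours divided by $r$, because $1/\Gamma(r)$ turns
into $1/r!$ in the proof of Lemma 3.2 of that paper. As a check, a node of depth $h$ is a
$k$-record with probability $1/(h+1)$, so $\E\X_n^k\sim n/\lg n$. This agrees with $C_2(k)=1$, and
not with $1/k$.

The other constants are those of \cite{CH}. For $C_1$, the term $j=0$ in \eqref{eq:C} is called
$C_7$ there, and the remaining terms are called $C_8$. The series defining the latter has an extra
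factor $1/(2Q(k,x)-1)=1+O(x^k)$. This does not affect the coefficients used, since the coefficient
of $d^j$ in \eqref{eq:c} is $O(x^{j(k+1)})$.
\end{remark}

\begin{remark}
For $k=1$ we have $C_2(1)=C_3(1)=1$, $C_1(1,1)=-1$ and $f_{1,1,\gamma}=2^\gamma-\gamma-1$, and the
density \eqref{eq:nu} is $2^{\{\gamma+\lg x\}}x^{-2}$. This is Janson's result
\cite[Theorem 1.1]{Janson}.
\end{remark}

Section \ref{sec:mean} estimates the probability that a single node is a record. In Section
\ref{sec:array} we condition on the clocks near the root and approximate $\X_n^r$ by a sum of
independent variables. Section \ref{sec:conv} computes the characteristic function of that sum.

This outline is Janson's \cite{Janson}, and the summands are essentially those of \cite{CH}. The
main saving is the following. In \cite{CH}, a union bound shows that no path in the top of the tree
contains two early deletions. This limits the top to $o(\lg^2n)$ nodes, so the subtrees below it
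require a careful variance estimate. We bound the effect of such paths in expectation instead. The
top can then have about $\lg^5n$ nodes, and the trivial variance bound suffices. We also choose the
top so that the subtrees below it are identical full trees, up to negligibly many nodes. Finally,
the logarithm of the characteristic function is asymptotically one dyadic series, from which the
periodicity, the L\'evy measure and the drift can be read off.

A comparison in expectation, followed by a direct computation of a Laplace transform, was used by
Bertoin \cite[Section 3]{Bertoin} for percolation on regular trees. Our Lemmas \ref{lem:path} and
\ref{lem:conv}(i) are the counterparts of those steps for records. Error bounds in $L^1$, with
conditioning at a depth of order $\log\log n$, also appear in \cite{HL}. No result of these papers
is used below.

\section{Some further notation}

Let $N=\lg n$, which is always assumed to be large, and put $\rho=N^{a+1}/C_2(r)=O(N^2)$. Implicit
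constants depend only on $k$ and, in Section \ref{sec:conv}, on $t$. The symbol $O_{L^1}(x)$ stands
for a random variable whose absolute value has mean $O(x)$, and $o_p(1)$ for one that tends to zero
in probability.

The time $T_{r,v}$ has density $g(x)=x^{r-1}\ee^{-x}/\Gamma(r)$. Let
$q(x)=\mathbb P(T_{k,v}>x)=Q(k,x)$. Since $1-q(x)=\int_0^xu^{k-1}\ee^{-u}\dd u/(k-1)!$, we have
\begin{equation}\label{eq:q}
1-q(x)\le x^k/k!,\qquad q(x)=\exp\bigl(-x^k\eta(x)\bigr),
\end{equation}
where $\eta$ is real analytic and positive on $[0,1]$, with $\eta(0)=1/k!$. Let $\eta_*>0$ be its
minimum on $[0,1]$. Substituting $u=\lambda x^k$ gives
\begin{equation}\label{eq:int}
\int_y^\infty x^{b-1}\ee^{-\lambda x^k}\dd x
=\frac{\lambda^{-b/k}}k\,\Gamma\Bigl(\frac bk,\lambda y^k\Bigr)
\qquad(b,\lambda>0,\ y\ge0).
\end{equation}

Let $G(y)=\Gamma(a,y)$. This function is bounded, and $G(y)\le\ee^{-y}$ for $y\ge1$. By Fubini's
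theorem and integration by parts,
\begin{equation}\label{eq:G}
\int_z^\infty G(y)\dd y=\int_z^\infty(u-z)u^{a-1}\ee^{-u}\dd u=z^a\ee^{-z}+(a-z)G(z),
\end{equation}
which equals $\Gamma(1+a)$ when $z=0$. Finally, define the i.i.d.\ variables
\[
\zeta_v=G\bigl(NT_{k,v}^k/k!\bigr).
\]
The variable $NT_{k,v}^k/k!$ has density
\begin{equation}\label{eq:density}
N^{-1}\exp\bigl(-(k!\,y/N)^{1/k}\bigr),\qquad y>0.
\end{equation}
This is at most $1/N$, and $\sqrt G$ is integrable, so
\begin{equation}\label{eq:sqrt}
\E\sqrt{\zeta_v}=O(1/N).
\end{equation}

\section{The expectation}\label{sec:mean}

A node with $d$ strict ancestors is an $r$-record with probability
$p(d)=\int_0^\infty g(x)q(x)^d\dd x$. We expand this integral by Laplace's method.

\begin{lemma}\label{lem:laplace}
As $d\to\infty$,
\[
p(d)=C_2(r)\sum_{i=0}^kC_1(r,i)\,d^{-a-i/k}+O\bigl(d^{-a-1-1/k}\bigr).
\]
\end{lemma}

\begin{proof}
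The range $x>1$ contributes at most $q(1)^d$. For $x\le1$, put $u=d^{-1/k}$ and $x=uz$. Then
$\ee^{-x}q(x)^d$ equals
\[
F(u,z)=\exp\bigl(-uz-z^k\eta(uz)\bigr).
\]
By \eqref{eq:c}, the Taylor series of $F$ in $u$ is
$\ee^{-z^k/k!}\sum_{j,b}c_{j,b}u^{b-jk}z^b$, where $c_{j,b}=0$ unless $b\ge j(k+1)$. For all
$u,z\ge0$ with $uz\le1$, the derivative $\partial_u^{k+1}F$ is bounded in absolute value by
$P(z)\ee^{-\eta_*z^k}$ for a fixed polynomial $P$. So Taylor's theorem gives, in this range,
\[
F(u,z)=\ee^{-z^k/k!}\sum_{i=0}^ku^i\sum_{j=0}^ic_{j,jk+i}\,z^{jk+i}
+O\bigl(u^{k+1}P(z)\ee^{-\eta_*z^k}\bigr).
\]
Multiply by $u^rz^{r-1}/\Gamma(r)$ and integrate over $0\le z\le1/u$. Extending the integrals on
the right to $(0,\infty)$ changes them by an amount exponentially small in $d$. Evaluating them by
\eqref{eq:int} gives the coefficients in \eqref{eq:C}.
\end{proof}

The next lemma expresses $p(d)$ in terms of $N$, and estimates how much of it is lost through the
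deletion of one further ancestor $v$.

\begin{lemma}\label{lem:one}
Let $\varepsilon_d=(1+N-d)^3N^{-1/k}$. Uniformly for $0\le d\le N$,
\begin{align}
\rho\,p(d)&=\mu_{r,n}-\lg N+N-d+O(\varepsilon_d),\label{eq:p}\\
\rho\int_{T_{k,v}}^\infty g(x)q(x)^d\dd x&=C_3(r)N\zeta_v+O_{L^1}(\varepsilon_d).\label{eq:loss}
\end{align}
\end{lemma}

\begin{proof}
If $d<N/2$, then $\varepsilon_d\ge N^2/8$ while all other terms are $O(N^2)$. So assume
$d\ge N/2$. Then \eqref{eq:p} follows from Lemma \ref{lem:laplace}, because $C_1(r,0)=1/a$ and
\begin{align*}
N^{a+1}d^{-a}/a&=N/a+(N-d)+O\bigl((N-d)^2/N\bigr),\\
N^{a+1}d^{-a-i/k}&=N^{1-i/k}+O\bigl((N-d)N^{-1/k}\bigr)\qquad(1\le i\le k).
\end{align*}

By \eqref{eq:int} and \eqref{eq:C},
\[
C_3(r)N\zeta_v=\frac{\rho}{\Gamma(r)}\int_{T_{k,v}}^\infty x^{r-1}\ee^{-Nx^k/k!}\dd x .
\]
Since $\mathbb P(T_{k,v}\le x)\le x^k$, the mean absolute error in \eqref{eq:loss} is at most
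\begin{equation}\label{eq:err}
\rho\int_0^\infty x^{r+k-1}\bigl|\ee^{-x}q(x)^d-\ee^{-Nx^k/k!}\bigr|\dd x .
\end{equation}
The range $x>1$ contributes an amount exponentially small in $N$. For $x\le1$, the exponents
$x+d\,x^k\eta(x)$ and $Nx^k/k!$ are both at least $\eta_*Nx^k/2$. By the mean value theorem, the
absolute value in \eqref{eq:err} is therefore
\[
O\bigl(x+Nx^{k+1}+(N-d)x^k\bigr)\,\ee^{-\eta_*Nx^k/2}.
\]
Now \eqref{eq:int} shows that \eqref{eq:err} is $O(N^{-1/k}+(N-d)/N)=O(\varepsilon_d)$.
\end{proof}

\section{Reduction to a triangular array}\label{sec:array}

Let
\[
J=\lfloor\lg(n/N^5)\rfloor,\qquad M=\lfloor n/2^J\rfloor,\qquad\delta=\lg(M/N).
\]
Then $M$ is of order $N^5$, and
\begin{equation}\label{eq:JM}
M2^J=n\bigl(1+O(N^{-5})\bigr),\qquad N-J=O(\log N),\qquad\delta=N-\lg N-J+o(1).
\end{equation}
We call $\{1,\dots,M-1\}$ the \emph{top} of the tree. Let $B=\{M,\dots,2M-1\}$, the set of leaves
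of the subtree on $\{1,\dots,2M-1\}$. Each $w\in B$ has $O(\log N)$ strict ancestors, all of them
in the top. For $v<M$, let $\ell_v$ be the number of descendants of $v$ in $B$, and define
\begin{equation}\label{eq:S}
S_n=\frac NM\sum_{w\in B}\sum_{v\prec w}\zeta_v=\sum_{v<M}\frac{N\ell_v}M\,\zeta_v .
\end{equation}
The terms of the last sum are independent.

\begin{proposition}\label{prop:array}
We have
\[
\frac\rho n\,\X_n^r-\mu_{r,n}=2+\delta-C_3(r)S_n+o_p(1),
\]
and likewise for $\X_n^{e,r}$.
\end{proposition}

The proof uses two lemmas. For $w\in B$ and $d\ge0$, put
\[
Y_w=\min_{v\prec w}T_{k,v},\qquad\varphi_d(y)=\int_0^yg(x)q(x)^d\dd x .
\]

\begin{lemma}\label{lem:cond}
We have
\[
\X_n^r=\sum_{w\in B}\sum_{d=0}^{J-1}2^d\varphi_d(Y_w)+O_{L^1}\bigl(nN^{-5/2}\bigr).
\]
\end{lemma}

\begin{proof}
The descendants of $w$ at distance $d$ have the labels in $[w2^d,(w+1)2^d)$. For $w\in B$, let the
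\emph{block} of $w$ consist of these labels for $0\le d<J$. The $M$ blocks partition the integers
in $[M,M2^J)$. As $M2^J\le n$, each block is a full binary tree inside our tree. At most
$M+2^J=O(nN^{-5})$ nodes lie in no block, and we discard them.

Condition on the clocks of the top. A node at distance $d$ below $w$ is then an $r$-record with
probability $\varphi_d(Y_w)$, so the double sum is the conditional mean of the number of
$r$-records in the blocks. The counts in different blocks are conditionally independent and lie in
$[0,2^J]$. Hence the conditional variance of their sum is at most $M4^J=O(n^2N^{-5})$, and the
Cauchy--Schwarz inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:path}
Uniformly for $w\in B$ and $0\le d<J$,
\[
\rho\,\varphi_d(Y_w)=\mu_{r,n}-\lg N+N-d-C_3(r)N\sum_{v\prec w}\zeta_v
+O_{L^1}\bigl(\varepsilon_d\log^2N\bigr).
\]
\end{lemma}

\begin{proof}
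We have
\[
\varphi_d(Y_w)=p(d)-\max_{v\prec w}\int_{T_{k,v}}^\infty g(x)q(x)^d\dd x .
\]
Since $|\max x_v-\max x_v'|\le\sum|x_v-x'_v|$ and there are $O(\log N)$ ancestors, Lemma
\ref{lem:one} gives the claim with $\max_{v\prec w}\zeta_v$ in place of the sum. To pass to the
sum, pair the largest term with each of the others. This shows that
\[
0\le\sum_{v\prec w}\zeta_v-\max_{v\prec w}\zeta_v
\le\sum_{u\prec v\prec w}\sqrt{\zeta_u\zeta_v}.
\]
By independence and \eqref{eq:sqrt}, the right-hand side has mean $O(N^{-2}\log^2N)$. After
multiplication by $N$ this is within the stated error, as $\varepsilon_d\ge1/N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:array}]
Multiply Lemma \ref{lem:cond} by $\rho/n$ and put $d=J-i$. Using \eqref{eq:JM}, $\rho=O(N^2)$ and
$0\le\varphi_d\le1$, we get
\[
\frac\rho n\,\X_n^r=\frac1M\sum_{w\in B}\sum_{i=1}^J2^{-i}\rho\,\varphi_{J-i}(Y_w)
+O_{L^1}\bigl(N^{-1/2}\bigr).
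\]
Insert Lemma \ref{lem:path}, whose main terms are $O(N\log N)$, and note that
\[
\sum_{i=1}^J2^{-i}=1-O(N^5/n),\qquad\sum_{i=1}^Ji\,2^{-i}=2+o(1),\qquad
\sum_{i=1}^J2^{-i}\varepsilon_{J-i}=O\bigl(N^{-1/k}\log^3N\bigr).
\]
By \eqref{eq:S}, the result is
\[
\frac\rho n\,\X_n^r=\mu_{r,n}-\lg N+N-J+2-C_3(r)S_n+o_p(1),
\]
which is the claim by \eqref{eq:JM}.

For $\X_n^{e,r}$, omit the root from every set of ancestors in this section. All the estimates
remain valid, and $S_n$ loses only its term $N\zeta_1$. That term is $o_p(1)$, since
$\E\sqrt{N\zeta_1}=O(N^{-1/2})$ by \eqref{eq:sqrt}.
\end{proof}

\section{Convergence of the triangular array}\label{sec:conv}

For real $s$, let
\[
\Phi(s)=\int_0^\infty\bigl(\ee^{\ii sG(y)}-1\bigr)\dd y .
\]
This function is continuous. The inequalities $|\ee^{\ii u}-1|\le2|u|^{1/2}$ and
$|\ee^{\ii u}-1-\ii u|\le u^2$, together with \eqref{eq:G}, give
\begin{equation}\label{eq:Phi}
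\Phi(s)=O\bigl(|s|^{1/2}\bigr),\qquad\Phi(s)=\ii s\,\Gamma(1+a)+O(s^2),
\end{equation}
uniformly in $s$. Fix $t\in\mathbb R$, and for real $\beta$ define
\begin{equation}\label{eq:Lambda}
\Lambda(\beta)=\sum_{j\in\mathbb Z}
\Bigl(2^{\beta-j}\Phi\bigl(t2^{j-\beta}\bigr)-\ii t\,\Gamma(1+a)\mathbf 1[j\le0]\Bigr)
-\ii t\,\Gamma(1+a)(\beta+1).
\end{equation}
By \eqref{eq:Phi}, the $j$-th term is $O(2^{(\beta-j)/2})$ for $j\ge1$ and $O(2^{j-\beta})$ for
$j\le0$. So the series converges locally uniformly, and $\Lambda$ is continuous. Replacing $\beta$
by $\beta+1$ and shifting $j$ adds $\ii t\,\Gamma(1+a)$ to the series, which cancels the change in
the last term. Thus $\Lambda$ has period $1$.

\begin{lemma}\label{lem:conv}
For every fixed $t$, the following hold.
\begin{enumerate}[(i)]
\item As $n\to\infty$,
$\E\exp\bigl(\ii t(S_n-\Gamma(1+a)(\delta+1))\bigr)=\exp\bigl(\Lambda(\delta)+o(1)\bigr)$.
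\item The measure $\nu_{r,k,\gamma}$ is a L\'evy measure, and $\exp(\Lambda(\gamma))$ equals the
right-hand side of \eqref{eq:W}.
\end{enumerate}
\end{lemma}

We first deduce the theorems. By \eqref{eq:JM}, the hypothesis of Theorem \ref{thm:rec} implies
that $\delta\to\gamma$ modulo $1$, so $\Lambda(\delta)\to\Lambda(\gamma)$. Lemma \ref{lem:conv} and
L\'evy's continuity theorem give $S_n-\Gamma(1+a)(\delta+1)\inlaw W_{r,k,\gamma}$. Since
\[
2+\delta-C_3(r)S_n=1-C_3(r)\bigl(S_n-\Gamma(1+a)(\delta+1)\bigr),
\]
Theorem \ref{thm:rec} follows from Proposition \ref{prop:array}.

Let $Z_{r,n}$ be the left-hand side of \eqref{eq:main}. The left-hand side of \eqref{eq:cut} is
\[
Z_{1,n}+\sum_{r=2}^k\frac{C_2(r)}{C_2(1)}\,N^{-(r-1)/k}Z_{r,n}=Z_{1,n}+o_p(1),
\]
because each $Z_{r,n}$ converges in distribution. The same identity applies to edges. This proves
Theorem \ref{thm:cut}.

\subsection{Proof of Lemma \ref{lem:conv} (i)}

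Put $s_v=tN\ell_v/M$ and $z_v=\E\,\ee^{\ii s_v\zeta_v}-1$. Then $|s_v|\le|t|N$. Also
$\sum_{v<M}|s_v|=O(N\log N)$, as each node of $B$ has $O(\log N)$ ancestors. The density
\eqref{eq:density} equals $N^{-1}+O(y^{1/k}N^{-1-1/k})$, and
$|\ee^{\ii s_vG(y)}-1|\le|s_v|G(y)$, so
\[
z_v=N^{-1}\Phi(s_v)+O\bigl(|s_v|N^{-1-1/k}\bigr).
\]
Moreover $|z_v|\le2|s_v|^{1/2}\,\E\sqrt{\zeta_v}$, so $|z_v|^2=O(|s_v|N^{-2})=O(1/N)$ by
\eqref{eq:sqrt}. Hence $1+z_v=\exp(z_v+O(|s_v|N^{-2}))$, and independence gives
\begin{equation}\label{eq:prod}
\E\,\ee^{\ii tS_n}=\prod_{v<M}(1+z_v)
=\exp\Bigl(\frac1N\sum_{v<M}\Phi(s_v)+O\bigl(N^{-1/k}\log N\bigr)\Bigr).
\end{equation}

Let $L=\lceil\lg M\rceil$. The top is partitioned into the sets
\[
V_j=\{v:M\le v2^j<2M\},\qquad1\le j\le L,
\]
and $|V_j|=M2^{-j}+O(1)$. Let $v\in V_j$. Its descendants in $B$ are the leaves of a binary tree of
height at most $j$, so $\ell_v\le2^j$. Unless $v$ is the largest element of $V_j$, all the labels in
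$[v2^j,(v+1)2^j)$ belong to $B$, and then $\ell_v=2^j$. As $M/N=2^\delta$, the first bound in
\eqref{eq:Phi} yields
\[
\frac1N\sum_{v\in V_j}\Phi(s_v)
=2^{\delta-j}\Phi\bigl(t2^{j-\delta}\bigr)+O\bigl(N^{-1}2^{(j-\delta)/2}\bigr).
\]
Since $N\le2^{L-\delta}<2N$, these errors add up to $O(N^{-1/2})$. The main terms are the terms
$1\le j\le L$ of the series in \eqref{eq:Lambda} at $\beta=\delta$. The other terms of that series
add up to $O(2^{(\delta-L)/2}+2^{-\delta})=O(N^{-1/2})$. So the exponent in \eqref{eq:prod} is
$\Lambda(\delta)+\ii t\,\Gamma(1+a)(\delta+1)+o(1)$, as required. \qed

\subsection{Proof of Lemma \ref{lem:conv} (ii)}

This is a change of variables. Take $\beta=\theta+\lg\Gamma(a)$. It is congruent to $\gamma$ modulo
$1$, so $\Lambda(\gamma)=\Lambda(\beta)$. For $j\in\mathbb Z$, put $\lambda_j=2^{j-\beta}$, and let
$\nu_j$ be the image of the measure $\lambda_j^{-1}\dd y$ on $(0,\infty)$ under the decreasing map
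\[
y\mapsto x=\lambda_jG(y)=2^{j-\theta}Q(a,y).
\]
Then
\begin{equation}\label{eq:push}
2^{\beta-j}\Phi\bigl(t2^{j-\beta}\bigr)=\int(\ee^{\ii tx}-1)\dd\nu_j(x).
\end{equation}
The measure $\nu_j$ is carried by the $x>0$ for which $u=x2^{\theta-j}$ is less than $1$. Since
$G'(y)=-y^{a-1}\ee^{-y}$, its density there is
\[
\lambda_j^{-2}\,\ee^yy^{1-a}=\frac{\Gamma(a)^2}{x^2}\,u^2\,\ee^yy^{1-a},\qquad y=Q^{-1}(a,u).
\]
For fixed $x$, the values $u<1$ that occur as $j$ varies are exactly $u_1(x),u_2(x),\dots$. Hence
$\sum_j\nu_j=\nu_{r,k,\gamma}$. This is a L\'evy measure, by the bounds
\begin{equation}\label{eq:levy}
\int x^2\dd\nu_j=O(2^j)\quad(j\le0),\qquad\int x^{1/2}\dd\nu_j=O(2^{-j/2})\quad(j\ge1).
\end{equation}

Let $b_j=\int x\mathbf 1[x<1]\dd\nu_j(x)$. For $j\le0$ the measure $\nu_j$ is carried by $(0,1)$,
so $b_j=\int_0^\infty G(y)\dd y=\Gamma(1+a)$. For $j\ge1$ the condition $x<1$ means $y>y_j$, so
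\eqref{eq:G} gives
\[
b_j=\int_{y_j}^\infty G(y)\dd y=y_j^a\ee^{-y_j}+(a-y_j)\Gamma(a)2^{\theta-j}.
\]
Substitute \eqref{eq:push} into \eqref{eq:Lambda}, and add and subtract $\ii tb_j$ for each
$j\ge1$. All sums converge absolutely by \eqref{eq:levy}, and we obtain
\[
\Lambda(\gamma)=\int_0^\infty\bigl(\ee^{\ii tx}-1-\ii tx\mathbf 1[x<1]\bigr)\dd\nu_{r,k,\gamma}(x)
+\ii t\Bigl(\sum_{j\ge1}b_j-\Gamma(1+a)(\beta+1)\Bigr).
\]
Since $\sum_{j\ge1}a\Gamma(a)2^{\theta-j}=\Gamma(1+a)2^\theta$, the last bracket is the constant
$f_{r,k,\gamma}$ of \eqref{eq:f}. \qed

\end{document}
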